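\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DDelta}{\mathbf{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\hoeq}{\mathrm{hoequiv}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Representable Cartesian Fibrations and Final Objects}
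\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Rasekh's Yoneda lemma for representable Reedy left fibrations and representable Cartesian fibrations. The space of maps between two such fibrations is a fiber of a single right fibration, in which the identity map is a final object. The proof uses no model structure, no straightening and no earlier form of the Yoneda lemma. It applies to diagrams indexed by any small category, in any $\infty$-cosmos and in Segal spaces.

We then give a direct proof of the fundamental theorem of complete Segal objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Representing Objects to Representing Diagrams}
The Yoneda lemma says that a map between representable functors is the same thing as a map between the objects that represent them. A functor valued in categories needs a diagram to represent it, namely an internal category. In higher category theory this diagram becomes a {\it complete Segal object} and the functor becomes a {\it Cartesian fibration}.

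Rasekh \cite{Ras} established a Yoneda lemma in this setting. To a cosimplicial object $x^\bullet$ of an $\infty$-category $\C$ he associates a simplicial object $\C_{x^\bullet/}$ over $\C$, built out of cocones and called the {\it representable Reedy left fibration}. His theorem \cite[Theorem 3.7]{Ras} is an equivalence
\begin{equation}\label{eq:main}
\Map_{/\C}(\C_{x^\bullet/},\C_{y^\bullet/}) \simeq \map_{cos\C}(y^\bullet,x^\bullet).
\end{equation}
Its dual, applied to complete Segal objects, is the Yoneda lemma for representable Cartesian fibrations. The difficulty is that the maps on the left commute strictly with the simplicial operators, while those on the right commute with them only up to coherent homotopy.

\subsection{From the Yoneda Lemma to Final Objects}
We prove \eqref{eq:main}, with $\DDelta$ replaced by any small category, as Theorem~\ref{the:yoneda}. The idea is to fix $x^\bullet$ and let $y^\bullet$ vary. A family of cocones under a diagram is also a diagram of cones over a family. After this exchange of variables, the spaces on the left of \eqref{eq:main} are the fibers of a right fibration over the quasi-category of cosimplicial objects. So it is enough to show that the identity of $\C_{x^\bullet/}$ is a final object. In a single degree this follows from three explicit homotopies (Lemma~\ref{lemma:one}). The degrees are then assembled by filling simplices one at a time, each in the degree of its last vertex (Lemma~\ref{lemma:assemble}).

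In Section~\ref{sec:cso} we prove the other principal result of \cite{Ras}, the {\it fundamental theorem of complete Segal objects} (Theorem~\ref{the:fundamental}).

\subsection{Why Another Proof?}
We know of two earlier routes to \eqref{eq:main}.
\begin{enumerate}
\item {\bf Via Model Structures:} The proof in \cite{Ras} starts from the ordinary Yoneda lemma, the cofinality of terminal objects, and the covariant and Reedy covariant model structures. It exhibits $\C_{x^\bullet/}$ as a fibrant replacement of $\DDelta_{\bullet/}$, and then analyzes maps out of $\DDelta_{\bullet/}$ by a computation of pushouts.
\item {\bf Via the Yoneda Embedding:} Stenzel \cite{Ste20} defines the externalization of an internal $\infty$-category by postcomposition with the Yoneda embedding. It is fully faithful because that embedding is. This statement concerns coherent diagrams of presheaves. To reach \eqref{eq:main} one also needs straightening \cite[Theorem 2.2.1.2]{Lur}, the comparison of strict and coherent diagrams \cite[Proposition 4.2.4.4]{Lur}, and an identification of $\C_{x^\bullet/}$ as a fibrant model of the externalization.
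\end{enumerate}
The present proof needs none of these ingredients. Its only inputs are the three elementary facts about quasi-categories in Subsection~\ref{subsec:qcat}.

\subsection{Relation to Other Work}
The two theorems and the construction of $\C_{x^\bullet/}$ are due to Rasekh. A related Yoneda lemma, phrased via totalizations, is proved in \cite{Ste24}. Our contribution is the reduction of \eqref{eq:main} to Lemmas~\ref{lemma:one} and~\ref{lemma:assemble}, whose techniques are known.

The exchange of cones and cocones is a form of Isbell conjugation \cite{Isb}. Lemma~\ref{lemma:one} is a version of the ordinary Yoneda lemma, and we prove it with the familiar minimum and maximum on the interval; compare \cite{RS}. The functor $\Gamma$ in Lemma~\ref{lemma:assemble} is the Bousfield--Kan formula \cite[Chapter XI]{BK}, and the induction we use for it appears in \cite[Section 4]{HM}. Objectwise recognition of final objects occurs in \cite[Section 2.4.4]{Lur} and, for weighted limits of functors that preserve them, in \cite{RV15}. Finally, the proof of Theorem~\ref{the:fundamental} is an internal version of Rezk's argument for spaces \cite[Proposition 7.6]{Rez}; see \cite{Mar} for the theory inside an $\infty$-topos.

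\section{\texorpdfstring{$\infty$}{oo}-Categories and Right Fibrations}

\subsection{\texorpdfstring{$\infty$}{oo}-Categories and Cocones}\label{subsec:setting}
Let $\K$ be a simplicially enriched category whose mapping objects $\Map(X,Y)$ are quasi-categories. We assume that $\K$ has a terminal object $\one$, cotensors $\C^J$ by simplicial sets, and all pullbacks of the maps $\C^{J\times\Delta^1}\to\C^J\times\C^J$, each in the enriched sense. We call its objects {\it $\infty$-categories} and write composition as juxtaposition.
\begin{enumerate}
\item Every $\infty$-cosmos \cite{RV22} is an example. So is the $\infty$-cosmos $\M^f$ of any theory of $\infty$-categories with fibration structure, whose enrichment is the $\Map$ of \cite[Subsection 2.1]{Ras}. Segal spaces, to which \cite[Remark 3.3]{Ras} extends the theorem, are also an example, with $\Map(X,Y)_n=\Hom(X\times F(n),Y)$; see \cite[Theorem 7.1]{Rez} and \cite[Section 3]{JT}.

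\item We make the usual identifications of a category with its nerve, of the exponential by a category with the cotensor, and of an $\infty$-groupoid $G$ with the Kan complex $\Map(\one,G)$.

\item Throughout, $\C$ is an $\infty$-category and $U=\Map(\one,\C)$ is its underlying quasi-category. A {\it diagram} of shape $J$ in $\C$ is a map $J\to U$. For two diagrams, $\map_{\C^J}(y,x)$ is the fiber of $(U^J)^{\Delta^1}\to U^J\times U^J$ over $(y,x)$, a Kan complex. We write $cos\C=\C^{\DDelta}$ and $s\C=\C^{\DDelta^{op}}$.

\item For a diagram $d:J\to U$, the $\infty$-category of {\it cocones} is
\[
\C_{d/}=\one\times_{\C^J}\C^{J\times\Delta^1}\times_{\C^J}\C,
\]
with its projection to the last factor $\C$. Thus a map $S\to\Map(X,\C_{d/})$ lying over $c:S\to\Map(X,\C)$ is the same as a map $f:S\times J\times\Delta^1\to\Map(X,\C)$ with
\begin{equation}\label{eq:cocone}
f(z,j,0)=d(j)\,!,\qquad f(z,j,1)=c(z).
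\end{equation}
Here $!$ is the map $X\to\one$. We call $f$ a cocone with {\it tip} $c$. In such formulas the variables range over simplices of a common dimension, and a vertex also stands for its degeneracies.
\end{enumerate}

\subsection{Right Fibrations and Final Objects}\label{subsec:qcat}
A vertex $r$ of a simplicial set $R$ is {\it final} if every map $\partial\Delta^m\to R$ with $m\geq1$ and last vertex $r$ extends to $\Delta^m$. For a vertex $q$ of $Q$, we write $Q_{/q}=Q^{\Delta^1}\times_Q\{q\}$ for the simplicial set of edges ending at $q$. It lies over $Q$ via the source. We use the following facts.
\begin{enumerate}
\item[(A)] If $Q$ is a quasi-category, then $Q_{/q}\to Q$ is a right fibration \cite[Proposition 4.2.1.6]{Lur}.
\item[(B)] Let $R\to Q$ be a right fibration of quasi-categories. The map $R^{\Delta^1}\to Q^{\Delta^1}\times_QR$ given by evaluation at $1$ is a trivial fibration. For every simplicial set $S$, the map $R^S\to Q^S$ is a right fibration, and hence reflects invertibility of edges \cite[Corollary 2.1.2.9, Proposition 2.1.1.5]{Lur}.
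\item[(C)] A vertex $r$ of a quasi-category $R$ is final if there is a natural transformation from $\id_R$ to the constant functor at $r$ whose component at $r$ is invertible \cite[Proposition F.1.1]{RV22}.
\end{enumerate}
To see (C), apply the transformation to the given sphere. This gives a map $\partial\Delta^m\times\Delta^1\cup\Delta^m\times\{1\}\to R$. It extends over the prism by filling $m$ inner horns and one right horn whose last edge is invertible \cite{Joy}.

\section{The Yoneda Lemma for Representable Reedy Left Fibrations}\label{sec:yoneda}
Fix a small category $I$. The slices $I_{/k}$ are covariant in $k$ by postcomposition, compatibly with the projections $\pi_k:I_{/k}\to I$.

\begin{definition}
For a diagram $x:I\to U$, let $\C_{x^\bullet/}$ be the functor $I^{op}\to\K_{/\C}$ that sends $k$ to $\C_{x\pi_k/}$. The simplicial set of strictly natural maps over $\C$ is the end
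\[
\Map_{/\C}(\C_{x^\bullet/},\C_{y^\bullet/})=\int_{k}\Map_{/\C}(\C_{x\pi_k/},\C_{y\pi_k/}).
\]
\end{definition}

For $I=\DDelta$, this functor is the representable Reedy left fibration denoted $\C_{\pi_f^\bullet x^\bullet/}$ in \cite{Ras}. We will use nothing about it beyond its definition.

We begin with the exchange of variables. For a map $a:X\to\C$, define the quasi-category of {\it cones} over $a$ as
\[
R(a)=U\times_{\Map(X,\C)}\Map(X,\C)_{/a}.
\]
It is contravariantly functorial in $a$, and $R(a)\to U$ is a right fibration by (A). A map $S\to R(a)$ is a pair of maps $b:S\to U$ and $\mu:S\times\Delta^1\to\Map(X,\C)$ with $\mu(z,0)=b(z)\,!$ and $\mu(z,1)=a$. Hence for every $d:J\to U$ we have an isomorphism
\begin{equation}\label{eq:swap}
\Map_{/\C}(X,\C_{d/})\cong\Map_{/U}(J,R(a)),
\end{equation}
natural in $a$ and $d$. Indeed, a map from $S$ to either side is a map $f$ as in \eqref{eq:cocone} with constant tip $a$.

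The first lemma treats a single degree.

\begin{lemma}\label{lemma:one}
Let $J$ be a category with terminal object $t$, let $d:J\to U$ be a diagram, and let $a:A=\C_{d/}\to\C$ be the projection. If $e:J\to R(a)$ corresponds to $\id_A$ under \eqref{eq:swap}, then $e(t)$ is final in $R(a)$.
\end{lemma}

\begin{proof}
Let $\kappa:J\times\Delta^1\to\Map(A,\C)$ be the cocone given by $\id_A$. Then $e(t)=(d(t),\lambda)$, where $\lambda(s)=\kappa(t,s)$. Let $(j,s)\mapsto j^s$ be the unique functor $J\times\Delta^1\to J$ with $j^0=j$ and $j^1=t$. Write $\wedge$ and $\vee$ for minimum and maximum on $\Delta^1$, and let $v$ be a second variable in $\Delta^1$.

We first contract $A$. The formulas
\[
d(j^s),\qquad \kappa(j^s,s\wedge v),\qquad \kappa(j^{s\wedge v},s)
\]
are cocones in the variables $(j,s)$, with tips $d(t)$, $\lambda(v)$ and $a$. They define, respectively, a map $u:\one\to A$ and two edges $\eta(v)$ and $\rho(v)$ of $\Map(A,A)$. From the formulas we read off
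\[
\eta(0)=u\,!,\quad \eta(1)=\rho(1),\quad \rho(0)=\id_A,\quad
a\,\eta(v)=\lambda(v),\quad a\,\rho(v)=a,\quad \lambda(s)\,u=d(t).
\]

Now we contract $R=R(a)$. Let $(b,\mu)$ be the pair given by $\id_R$, with the variable in $R$ suppressed. Define three edges of $R^R$ by
\begin{align*}
H_1(v)&=\bigl(b,\ s\mapsto\mu(s)\,\rho(v)\bigr),\\
H_2(v)&=\bigl(b,\ s\mapsto\mu(s)\,\eta(s\vee v)\bigr),\\
H_3(v)&=\bigl(\mu(v)\,u,\ s\mapsto\mu(s\vee v)\,\eta(s)\bigr).
\end{align*}
These take values in $R$: each second entry equals the first entry composed with $!$ at $s=0$, and equals $a$ at $s=1$. Setting $v=0$ and $v=1$ shows that they form a zigzag
\[
\id_R\xrightarrow{\ H_1\ }\bigl(b,\mu(s)\,\eta(1)\bigr)\xleftarrow{\ H_2\ }\bigl(b,\mu(s)\,\eta(s)\bigr)\xrightarrow{\ H_3\ }(d(t),\lambda)
\]
ending at the constant functor at $e(t)$.

The edges $H_1$ and $H_2$ lie over a degenerate edge of $U^R$, so they are invertible by (B). The component of $H_3$ at $e(t)$ lies over the degenerate edge $\lambda(v)\,u$, so it is invertible as well. Now apply (C) to a composite $H_3H_2^{-1}H_1$.
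\end{proof}

The second lemma assembles the degrees. For a functor $Y$ from $I$ to simplicial sets, define a simplicial set $\Gamma Y$ by
\[
\Hom(L,\Gamma Y)=\{\text{families of maps } I_{/k}\times L\to Y_k \text{ natural in } k\}.
\]
By its definition, $\Gamma$ commutes with pullbacks and with $(-)^{\Delta^1}$.

\begin{lemma}\label{lemma:assemble}
The functor $\Gamma$ has the following properties.
\begin{enumerate}
\item It sends the constant functor at $U$ to $U^I$, with $y:I\to U$ corresponding to $(y\pi_k)_k$.
\item It sends level-wise trivial fibrations to trivial fibrations.
\item Let $e=(e_k:I_{/k}\to Y_k)_k$ be a vertex of $\Gamma Y$ such that each $e_k(\id_k)$ is final in $Y_k$. Then $(\Gamma Y)_{/e}\to\Gamma Y$ is a trivial fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
A simplex of $I_{/l}\times L$ is a pair $(\sigma,g)$, where $\sigma$ is a simplex of $I\times L$ whose last vertex lies over some $k\in I$, and $g:k\to l$ is a morphism. This pair is the image of $(\sigma,\id_k)$ under $g$. A family of maps to a constant functor is therefore natural exactly when its values do not depend on $g$. This proves (1).

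The pair $(\sigma,g)$ is degenerate exactly when $\sigma$ is. So for $K\subseteq L$ we can extend a map $K\to\Gamma Y$ to $L$ as follows. Run through the non-degenerate simplices $\sigma$ of $I\times L$ outside $I\times K$, in order of increasing dimension $m$. The faces of $(\sigma,\id_k)$ already have images, and these form a sphere $\partial\Delta^m\to Y_k$. Send $(\sigma,\id_k)$ to a filler of this sphere, and send each $(\sigma,g)$ to the image of that filler under $g$. This treats every new non-degenerate simplex exactly once, naturally and compatibly with faces. It remains only to find the fillers.

For (2), let $Y\to Z$ be a level-wise trivial fibration. Each filler has to lie over a prescribed simplex of $Z_k$, and the trivial fibration $Y_k\to Z_k$ provides one.

For (3), a lifting problem against $\partial\Delta^n\subseteq\Delta^n$ asks us to extend a map from
\[
K=\partial\Delta^n\times\Delta^1\cup\Delta^n\times\partial\Delta^1\qquad\text{to}\qquad L=\Delta^n\times\Delta^1,
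\]
where the given map is constant at $e$ on $\Delta^n\times\{1\}$. A simplex $\sigma$ outside $I\times K$ surjects onto $\Delta^1$. So it has positive dimension, and its last vertex lies in $\{k\}\times\Delta^n\times\{1\}$ for some $k$. The last vertex of the corresponding sphere is thus the final vertex $e_k(\id_k)$, and a filler exists.
\end{proof}

We can now prove the Yoneda lemma. The case $I=\DDelta$ is \eqref{eq:main}.

\begin{theorem}\label{the:yoneda}
Let $\C$ be an $\infty$-category and let $x,y$ be two diagrams of shape $I$ in $\C$. There is a canonical span of trivial fibrations
\[
\Map_{/\C}(\C_{x^\bullet/},\C_{y^\bullet/})\ \overset{\simeq}{\twoheadleftarrow}\ E\ \overset{\simeq}{\twoheadrightarrow}\ \map_{\C^I}(y,x).
\]
In particular, the two ends are equivalent Kan complexes.
\end{theorem}

\begin{proof}
Put $R_k=R(\C_{x\pi_k/}\to\C)$. These right fibrations over $U$ are covariant in $k$, so Lemma~\ref{lemma:assemble}(1) gives a map $P=\Gamma R\to U^I$. By \eqref{eq:swap}, its fiber over $y$ is
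\[
\int_k\Map_{/U}(I_{/k},R_k)\cong\Map_{/\C}(\C_{x^\bullet/},\C_{y^\bullet/}).
\]
Let $e$ be the vertex over $x$ that corresponds to the identity of $\C_{x^\bullet/}$. We claim that both maps in the span
\[
P\longleftarrow P_{/e}\longrightarrow(U^I)_{/x}
\]
over $U^I$ are trivial fibrations. The theorem follows by taking fibers over $y$.

Each $e_k(\id_k)$ is final in $R_k$, by Lemma~\ref{lemma:one} with $J=I_{/k}$. So the left map is a trivial fibration by Lemma~\ref{lemma:assemble}(3).

Each $R_k^{\Delta^1}\to U^{\Delta^1}\times_UR_k$ is a trivial fibration by (B). By Lemma~\ref{lemma:assemble}(2), so is $P^{\Delta^1}\to(U^I)^{\Delta^1}\times_{U^I}P$. The right map is its base change along $\{e\}\to P$.
\end{proof}

\begin{remark}
This is the expected equivalence. A vertex of $E$ consists of a map $\varphi:\C_{x^\bullet/}\to\C_{y^\bullet/}$, a transformation $\alpha:y\to x$, and an edge of $P$ from $\varphi$ to the identity that lies over $\alpha$. This edge exhibits $\varphi$ as precomposition with $\alpha$. Evaluating it at $\id_k$ and at the cocone $u$ from Lemma~\ref{lemma:one} gives a square in $U$ with two degenerate sides. The square shows that $\alpha_k$ is homotopic to the leg of the cocone $\varphi_k u$ at $\id_k$.
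\end{remark}

\begin{remark}
The arrow in \cite[Theorem 3.7]{Ras} is printed with two heads. The assertion made there, and in the introduction of that paper, is an equivalence, and this is what we prove. We do not claim that a single fibration realizes it. The argument in \cite{Ras} does not provide one either, since it restricts along a map $\DDelta_{\bullet/}\to\C_{x^\bullet/}$ that is not a monomorphism when $x$ is constant.
\end{remark}

Replacing every $\Map(X,Y)$ by its opposite preserves the assumptions of Subsection~\ref{subsec:setting} and exchanges cocones with cones. This gives the contravariant statement.

\begin{corollary}\label{cor:dual}
For $x:I^{op}\to U$, let $\C_{/x_\bullet}$ send $k$ to the $\infty$-category of cones over the diagram $(I^{op})_{k/}\to I^{op}\to U$. Then for any two diagrams $x,y$ of shape $I^{op}$ there is an equivalence
\[
\Map_{/\C}(\C_{/x_\bullet},\C_{/y_\bullet})\simeq\map_{\C^{I^{op}}}(x,y).
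\]
\end{corollary}

\section{Representable Cartesian Fibrations and Equivalences of Complete Segal Objects}\label{sec:cso}
In this section $\C$ is an $\infty$-category with finite limits in the sense of \cite{Ras}. We work in its underlying quasi-category and use the basic properties of limits. In particular, the functors $\map_\C(D,-)$ preserve limits and jointly reflect them. We first recall the definitions from \cite[Section 4]{Ras}.

A simplicial object $W$ is a {\it Segal object} if the maps $W_n\to W_1\times_{W_0}\dots\times_{W_0}W_1$ are equivalences. Let $Z_W$ be the limit of three copies of $W_1$ over two copies of $W_0$ that records the edges $02$, $12$ and $13$ of a $3$-simplex. Put
\[
W_{\hoeq}=W_1\times_{Z_W}W_3,
\]
where $W_1\to Z_W$ places a morphism on the edge $12$ and identities on the other two edges. A Segal object is {\it complete} if the degeneracy $W_0\to W_{\hoeq}$ is an equivalence.

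The representable Cartesian fibrations of \cite{Ras} are the objects $\C_{/W_\bullet}$ with $W$ a complete Segal object. Their Yoneda lemma
\[
\Map_{/\C}(\C_{/W_\bullet},\C_{/V_\bullet})\simeq\map_{s\C}(W,V)
\]
is thus a special case of Corollary~\ref{cor:dual}.

A map $F:W\to V$ of complete Segal objects is {\it fully faithful} if $W_1\to V_1\times_{V_0^2}W_0^2$ is an equivalence. It is {\it essentially surjective} if for every $y:D\to V_0$ there are maps $x:D\to W_0$ and $D\to V_{\hoeq}$, the latter with endpoints $F_0x$ and $y$. The next result is \cite[Theorem 4.13]{Ras}. There it is deduced from the Yoneda lemma and Rezk's theorem for spaces. The following proof uses neither.

\begin{theorem}\label{the:fundamental}
For a map $F:W\to V$ of complete Segal objects, these conditions are equivalent:
\begin{enumerate}
\item $F$ is an equivalence.
\item $F$ is fully faithful and essentially surjective.
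\item $\map_\C(D,F)$ is an equivalence of complete Segal spaces for all $D$.
\item $\map_\C(D,F)$ is fully faithful and essentially surjective for all $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3) $\Rightarrow$ (4) Functors preserve equivalences, and a level-wise equivalence is fully faithful and essentially surjective.

(4) $\Rightarrow$ (2) Full faithfulness is a pullback condition, so the functors $\map_\C(D,-)$ jointly reflect it. Essential surjectivity follows from $\map_\C(D,V_{\hoeq})\simeq\map_\C(D,V)_{\hoeq}$.

(2) $\Rightarrow$ (1) For an object $X$, let $\cosk X$ be its $0$-coskeleton, the Segal object $[n]\mapsto X^{n+1}$. Consider the following two squares, where $\delta$ denotes the diagonal.
\[
\begin{tikzcd}
W \arrow[r,"F"] \arrow[d] & V \arrow[d] & & W_0 \arrow[r,"F_0"] \arrow[d,"\delta"'] & V_0 \arrow[d,"\delta"] \\
\cosk W_0 \arrow[r] & \cosk V_0 & & W_0^2 \arrow[r] & V_0^2
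\end{tikzcd}
\]
The left square is a pullback in degree $0$ trivially, and in degree $1$ by full faithfulness. By the Segal condition it is a pullback in every degree.

The functor $(-)_{\hoeq}$ is a finite limit of evaluations, so it preserves this pullback. We have $(\cosk X)_{\hoeq}\simeq X^2$, because $(\cosk X)_3\to Z_{\cosk X}$ is an equivalence between two copies of $X^4$. By completeness, $(-)_{\hoeq}$ therefore takes the left square to the right one. So the right square is a pullback, which says that $F_0$ is a monomorphism.

Now apply essential surjectivity to $y=\id_{V_0}$. Since $V$ is complete, we get $x:V_0\to W_0$ with $F_0x\simeq\id_{V_0}$. A monomorphism with a section is an equivalence. Hence $F_0$ and $\cosk F_0$ are equivalences, and so is $F$, which is a base change of $\cosk F_0$.
\end{proof}

\begin{thebibliography}{Ste24}

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, {\it Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

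\bibitem[HM15]{HM} G. Heuts and I. Moerdijk, {\it Left fibrations and homotopy colimits}, Math. Z. 279 (2015). arXiv:1308.0704.

\bibitem[Isb60]{Isb} J.~R. Isbell, {\it Adequate subcategories}, Illinois J. Math. 4 (1960).

\bibitem[Joy02]{Joy} A. Joyal, {\it Quasi-categories and Kan complexes}, J. Pure Appl. Algebra 175 (2002).

\bibitem[JT07]{JT} A. Joyal and M. Tierney, {\it Quasi-categories vs Segal spaces}, Contemp. Math. 431, Amer. Math. Soc., 2007.

\bibitem[Lur09]{Lur} J. Lurie, {\it Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Mar21]{Mar} L. Martini, {\it Yoneda's lemma for internal higher categories}. arXiv:2103.17141.

\bibitem[Ras17]{Ras} N. Rasekh, {\it Cartesian fibrations and representability}. arXiv:1711.03670. Numbering refers to the version dated February 2021.

\bibitem[Rez01]{Rez} C. Rezk, {\it A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

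\bibitem[RS17]{RS} E. Riehl and M. Shulman, {\it A type theory for synthetic $\infty$-categories}, High. Struct. 1 (2017).

\bibitem[RV15]{RV15} E. Riehl and D. Verity, {\it Completeness results for quasi-categories of algebras, homotopy limits, and related general constructions}, Homology Homotopy Appl. 17 (2015). arXiv:1401.6247.

\bibitem[RV22]{RV22} E. Riehl and D. Verity, {\it Elements of $\infty$-category theory}, Cambridge Stud. Adv. Math. 194, Cambridge University Press, 2022.

\bibitem[Ste20]{Ste20} R. Stenzel, {\it $(\infty,1)$-Categorical comprehension schemes}. arXiv:2010.09663.

\bibitem[Ste24]{Ste24} R. Stenzel, {\it The $(\infty,2)$-category of internal $(\infty,1)$-categories}. arXiv:2402.01396.

\end{thebibliography}

\end{document}
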